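\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Var}{\operatorname{Var}}
\begin{document}

\title{The exact low frequency limit of the Raman coupling function
and the weight of the noise in the long wavelength modes of harmonic glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\omega\to0$ behaviour of the Raman coupling function $C(\omega)$ of
three-dimensional harmonic solids is derived without expanding in the disorder.
For a general ergodic solid, which may be prestressed and marginally stable, the
weight of the ``noisy'' component of the eigenvectors equals asymptotically the
fraction of modes in excess of the Debye count. If the Debye law holds, the noise
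vanishes, and so does the coupling measured with a finite aperture. For uniformly
stable networks with short range disorder of any strength we obtain the exact
coefficient of $\omega^2$ in $C(\omega)$ at zero momentum transfer. It is fixed by
the sample-to-sample variance of the relaxed photoelastic tensor. When soft
oscillators are added, $C(0)$ is proportional to the limiting weight of the noise,
and is non-zero only if their density of states is at least of order $\omega^2$.
\end{abstract}
\maketitle

Glasses carry sound like other solids, but at terahertz frequencies they have more
vibrational states than sound waves account for. The excess appears as the boson
peak in $g(\omega)/\omega^2$, where $g$ is the density of states. Below the peak,
simulations find phonon-like modes together with quasilocalized ones, whose density
is close to $\omega^4$ \cite{LDB,MSI}. Simulation boxes are finite, however, and
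cannot show what remains of the disorder in the eigenvectors as $\omega\to0$.

Light scattering is sensitive to this question. The one-phonon Raman intensity is
written as \cite{SG}
\begin{equation}
I(\omega,T)\propto C(\omega)\,g(\omega)\,[n(\omega,T)+1]/\omega ,
\end{equation}
with $n$ the Bose factor. The coupling function $C(\omega)$ is the mean squared
change of polarizability produced by a normalized mode, and so probes the relative
motion of nearby atoms.

Three kinds of prediction exist for its low frequency limit. {\it i)} Localized
modes give a constant \cite{SG,GPPS}. {\it ii)} Weakly perturbed sound waves give
$\omega^2$ \cite{MB,Jackle}. {\it iii)} Schmid and Schirmacher \cite{SS} combine
fluctuating photoelastic constants with an effective medium treatment of the
vibrations; it was objected that this leaves out the scattering due to mechanical
disorder alone \cite{NS}. All of these approximate the modes. The closest rigorous
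result known to us is that of Gloria, Neukamm and Otto \cite{GNO}. For scalar
displacements and independent, uniformly positive springs, it amounts to an upper
bound of order $\omega^5$ on $\int_0^\omega Cg$.

Experimentally, Fontana {\it et al.} \cite{F} found that $C(\omega)$ in vitreous
silica follows a straight line with a positive intercept. They described each mode
as a plane wave plus a noise of weight $\sigma^2$, and conjectured that $\sigma^2$
stays finite at infinite wavelength. Surovtsev and Sokolov \cite{Su,SuSo} later found
that $C$ falls below the line under about 10 cm$^{-1}$. They argued that $C(0)=0$,
and noted that the data do not determine the limiting law.

Here we decide when the conjecture holds in a harmonic solid, and we derive the
limiting law, with its coefficient, for vector displacements and for mechanical and
electrical disorder of any strength and any local mutual correlation. The methods come
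from stochastic homogenization: the variational argument of Ref.~\cite{KV}, the
variance estimates of Refs.~\cite{GO,GNO}, the moment argument of Ref.~\cite{DG}
and the martingale formula of Ref.~\cite{BSW}. Sample-to-sample variances of
effective moduli are known to govern static fluctuations \cite{DGO} and,
numerically, sound damping \cite{KRBL}. Our coefficient is their optical analogue.

We divide the solid into unit cubic cells $x\in\mathbb Z^3$, each holding at least
one atom and at most a fixed number. The displacement of a cell is $u=(U,y)$, where
$U$ refers to its centre of mass and $y$ lists its mass-weighted internal
coordinates. Uncoupled oscillators of unit frequency are added so that $y$ has the
same length in all cells. The mass matrix is $M={\rm diag}(m(x),1)$, with $m$ between
two positive constants and mean $\rho=\E m$. Short range forces depend on relative
displacements only, so the Hessian has the form
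\begin{equation}
K=D^*aD,\qquad Du=(\nabla U,y),
\end{equation}
where $\nabla$ is the lattice gradient and $a(x,x')$ is real, symmetric, bounded and
of finite range. The disorder is stationary and ergodic. The bond topology is
arbitrary, and $a$ need not be positive, so that prestress is allowed.

For square summable fields, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ involve a sum
over cells; for stationary random fields they involve the average $\E$ at one cell.
The $L^q$ norm over the disorder is $\|\cdot\|_q$, and $\lesssim$ omits constants. A
stationary operator $X$ acts on fields $e^{ik\cdot x}\psi(x)$, with $\psi$ stationary,
through an operator $X_k$ on $\psi$; the index is dropped at $k=0$. The trace per
cell is
\begin{equation}\label{trace}
\tau(X)=\E\,{\rm tr}X(0,0)=\int_k\sum_h\langle h,X_kh\rangle ,
\qquad \int_k=\int\frac{d^3k}{(2\pi)^3},
\end{equation}
where $h$ runs over an orthonormal basis of constant vectors. We put
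$\|X\|_\HS^2=\tau(X^*X)=\tau(XX^*)$. If $P_\omega$ is the spectral projector of
$M^{-1}K$ on $[0,\omega^2]$, then $N(\omega)=\tau(P_\omega)=\int_0^\omega g$.

The acoustic tensor $\cA(k)$ is defined by relaxing a uniform deformation,
\begin{equation}\label{acoustic}
b\cdot\cA(k)b=\inf_{\varphi\ {\rm stationary}}
\langle e+D\varphi,a(e+D\varphi)\rangle,\qquad e=k\otimes b .
\end{equation}
Its eigenvalues are $\rho c_s^2k^2$, with unit polarizations $b_s$, $s=1,2,3$. The
Debye count is $N_D=A_D\omega^3$, with $A_D=\sum_s\overline{c_s^{-3}}/6\pi^2$, where the
bar averages over the direction $\hat k$. By a {\it solid} we mean a system with
$K\ge0$ and $c_s>0$, in which the only stationary solutions of $K\psi=0$ are
translations. Modes of any kind may accumulate at zero frequency.

To measure the noise, fix $\Lambda>1/\min c_s$ and fit each mode by the best
superposition of plane waves with $|k|\le\kappa=\Lambda\omega$. Let $\Pi$ be the
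Fourier projector on these waves, which sets $y=0$. Let $\tilde\Pi$ be the projector
on the same space that is orthogonal in the mass-weighted product. The mean squared
residual of the fit, over the modes below $\omega$, is
\begin{equation}
\sigma^2(\omega)=1-\tau(\tilde\Pi P_\omega)/N(\omega).
\end{equation}
A related overlap was studied numerically in Ref.~\cite{MSI}.

For given light polarizations, the polarizability of cell $x$ changes by
\[
(\chi u)(x)=\sum_{x'}\chi(x,x')\cdot\big(U(x')-U(x),\,y(x')\big),
\]
where $|\chi(x,x')|\le\chi_0(x-x')$ and $\chi_0$ is summable. This includes bond
polarizabilities and the dipole-induced-dipole model of Ref.~\cite{F}, for which
$\chi_0\sim|x|^{-4}$. At momentum transfer $Q$ the integral $\int_0^\omega Cg$ is
\begin{equation}
R_Q(\omega)=\langle1,(\chi P_\omega M^{-1}\chi^*)_Q1\rangle .
\end{equation}
This is $\sum|\sum_xe^{-iQ\cdot x}(\chi u)(x)|^2$ per cell, the outer sum running over
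the normalized modes below $\omega$. We write $R$ for $R_Q$ at $Q=0$, and
$R_w=\int_Qw(Q)R_Q$ for a measurement with a fixed bounded resolution function $w\ge0$.
Statements on $C=dR/dN$ refer to ratios of increments over frequency windows of
fixed, arbitrarily small, relative width.

Our first result is that {\it in every solid, as $\omega\to0$,}
\begin{equation}\label{main1}
\sigma^2(\omega)=1-\frac{N_D(\omega)}{N(\omega)}+o(1),\qquad
\frac{R_w(\omega)}{N(\omega)}\lesssim\sigma^2(\omega)+o(1).
\end{equation}
The noise therefore disappears if and only if $N/N_D\to1$, and in that case the
measured coupling tends to zero.

The second result concerns $Q=0$. Let $\xi_x$ be independent, identically
distributed variables. Call a stationary field {\it local} if its value at $x$ is a
bounded function of the $\xi$'s near $x$; ``near'' always means within a fixed
distance. A {\it stable network} has local $m$ and $a$, a total polarizability change
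$\sum_xp\cdot Du$ with $p$ local, and satisfies
\begin{equation}\label{stable}
\langle u,Ku\rangle\gtrsim\|Du\|^2
\end{equation}
for all configurations of the $\xi$'s, with any fixed positive constant. Take a periodic
sample of $L^3$ cells, impose a displacement gradient $e$, and let the atoms relax in
the presence of a weak pinning $\mu M$. The photoelastic response and its variance are
\begin{equation}\label{W}
\cP(e)=L^{-3}\sum_xp\cdot(e+D\varphi_e),\qquad
W(e)=\lim_{\mu\to0}\lim_{L\to\infty}L^3\Var\cP(e),
\end{equation}
where $\varphi_e=-GD^*ae$ and $G=(K+\mu M)^{-1}$. {\it In every stable network the
limit $W$ exists, $N/N_D\to1$, and}
\begin{equation}\label{main2}
R(\omega)=A\omega^5+o(\omega^5),\qquad
A=\frac1{10\pi^2\rho}\sum_s\overline{W(\hat k\otimes b_s)\,c_s^{-5}} ,
\end{equation}
{\it that is,}
\begin{equation}\label{C}
\lim_{\omega\to0}\frac{C(\omega)}{\omega^2}=
\frac{\sum_s\overline{W(\hat k\otimes b_s)\,c_s^{-5}}}{\rho\sum_s\overline{c_s^{-3}}} .
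\end{equation}
{\it The coefficient is positive unless the total response $L^3\cP$, in the limit
(\ref{W}), is almost surely unchanged when one $\xi_x$ is redrawn.}

The third result shows how this law is modified by soft modes. Attach to each cell
of a stable network an oscillator $z$ of unit mass, with energy
$\frac12\nu^2(z-\gamma\cdot Du)^2$ and polarizability $r(z-\gamma\cdot Du)$. The fields
$\nu>0$, $\gamma$ and $r$ are local and may be correlated with the network. Suppose
that ${\rm Prob}(\nu\le\omega)\sim B\omega^\beta$, with $B,\beta>0$, and that
$\E[r^2\,|\,\nu\le\omega]\to r_0^2>0$. {\it Then}
\begin{equation}\label{main3}
N=A_D\omega^3+B\omega^\beta+o(\omega^{\min(3,\beta)}),\qquad
R=A\omega^5+r_0^2B\omega^\beta+o(\omega^{\min(5,\beta)}),
\end{equation}
{\it with $A_D$ and $A$ those of the network.} We now prove the three results in
this order.

To obtain Eq.~(\ref{main1}) we first show that a long plane wave has a sharp
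frequency in any solid. The operator $K_k$ is non-negative and is a trigonometric
polynomial in $k$. For a constant vector $b'$, $e'=k\otimes b'$ and a stationary $\varphi$,
\begin{equation}\label{expand}
\begin{split}
D_{\omega k}(b'+i\omega\varphi)&=i\omega(e'+D\varphi)+O(\omega^2),\\
K_{\omega k}(b'+i\omega\varphi)&=i\omega D^*a(e'+D\varphi)+\omega^2f+O(\omega^3),
\end{split}
\end{equation}
with $f$ independent of $\omega$. Choose $\varphi$ within $\epsilon^2$ of the infimum
(\ref{acoustic}) for $e'$. Varying it along any $\eta$ gives
\begin{equation}\label{almost}
|\langle\eta,D^*a(e'+D\varphi)\rangle|\le\epsilon\langle\eta,K\eta\rangle^{1/2}.
\end{equation}
For $\lambda>0$ let $\psi$ solve $(\omega^{-2}K_{\omega k}+\lambda M)\psi=Mb_s$. Then
$\|\psi\|\lesssim1$ and $\langle\psi,K_{\omega k}\psi\rangle\lesssim\omega^2$. The function
$t\mapsto\langle\psi,K_{tk}\psi\rangle$ is non-negative with bounded second derivative, so
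its square root is Lipschitz. Hence $\langle\psi,K\psi\rangle\lesssim\omega^2$, and every weak
limit point of $\psi$ as $\omega\to0$ is a translation $b_*$.

Test the equation for $\psi$ against $b'+i\omega\varphi$ and write $\psi=b_*+\eta$. By
Eqs.~(\ref{expand}) and (\ref{almost}), and since $\eta\to0$ weakly, $\eta$ contributes
$O(\epsilon)+o(1)$. The elastic term containing $b_*$ tends to
$\langle e'+D\varphi,a(k\otimes b_*)\rangle$, which tends to $b'\cdot\cA b_*$ as $\epsilon\to0$.
Thus $(\cA+\lambda\rho)b_*=\rho b_s$ and
$\langle b_s,M\psi\rangle\to\rho/(c_s^2k^2+\lambda)$. Convergence of these Stieltjes
transforms means that $\langle b_s,M(P_\omega)_{\omega k}b_s\rangle$ tends to $\rho$ for
$c_s|k|<1$ and to zero for $c_s|k|>1$. By Eq.~(\ref{trace}) and dominated
convergence,
\[
\rho^{-1}\tau(\Pi MP_\omega)=N_D+o(\omega^3).
\]

Now $\tilde\Pi=(\Pi M\Pi)^{-1}\Pi M$, the inverse being taken on the range of $\Pi$. Therefore
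\[
\|\tilde\Pi-\rho^{-1}\Pi M\|_\HS^2\lesssim\|\Pi(M-\rho)\Pi\|_\HS^2=o(\kappa^3),
\]
because the power spectrum of $m-\rho$ has no atom at the origin, by ergodicity. Both
operators have the range of $\Pi$, and $\tau(\Pi)\lesssim\kappa^3$. The Schwarz inequality
then gives $\tau(\tilde\Pi P_\omega)=N_D+o(\omega^3)$. In particular $N\gtrsim\omega^3$, and
the first part of Eq.~(\ref{main1}) follows. For the second, split $P_\omega$ with $\tilde\Pi$:
\[
R_w\lesssim\|\chi P_\omega\|_\HS^2\lesssim
\big(\|\chi\tilde\Pi\|^2+\|\chi\|^2\sigma^2\big)N .
\]
The operator norms obey $\|\chi\|\lesssim1$ and
$\|\chi\tilde\Pi\|\lesssim\sum_x\chi_0(x)\min(2,\kappa|x|)\to0$. This proves Eq.~(\ref{main1}).

A stable network is a solid. Since $\|(1-\Pi)u\|\lesssim\kappa^{-1}\|Du\|$,
Eq.~(\ref{stable}) gives $\sigma^2\lesssim\Lambda^{-2}$. As $\Lambda$ is arbitrary,
Eq.~(\ref{main1}) yields $N/N_D\to1$.

We turn to Eq.~(\ref{main2}). For small $\mu>0$ introduce the stationary fields
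$u=GD^*p$ and $v=GMu$, and the transforms $I_n=\int(\omega^2+\mu)^{-n}dR$. Then
\begin{equation}\label{In}
\langle u,Mu\rangle=I_2,\qquad\|Dv\|^2\lesssim I_3,\qquad\langle v,Mv\rangle=I_4 .
\end{equation}
We shall compute $I_4$ from the change in $v$ caused by redrawing a single $\xi_x$. This
requires a bound on the response to a local force, a bound on the moments of $Du$,
and the far field of a local dipole. All constants are independent of $\mu$ and depend
on $p$ only through its bound and range. The estimates thus apply also to
$\varphi_e$, for which $p=-ae$. At fixed $\mu$ the kernel of $G$ decays exponentially, so all
these fields are bounded.

We begin with the local response. Put $\cD u=(Du,\sqrt\mu\,u)$. We use the
three-dimensional Hardy inequality $\|\psi/(1+|x|)\|\lesssim\|D\psi\|$ and, for real
$\psi$ and a scalar weight $\zeta$, the identity
\begin{equation}\label{IMS}
\langle\zeta\psi,K\zeta\psi\rangle=\langle\zeta^2\psi,K\psi\rangle
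-\tfrac12\sum_{x,x'}[\zeta(x)-\zeta(x')]^2\,\psi(x)\cdot K(x,x')\psi(x').
\end{equation}
Take $\zeta=(1+|x|/l)^{\alpha/2}$ with $l\ge1$, and $\psi=G\cD^*f$ with $f$ finitely
supported. As $|\nabla\zeta|\lesssim\alpha\zeta/(1+|x|)$, the last term is
$O(\alpha^2)\|D(\zeta\psi)\|^2$. It is absorbed by Eq.~(\ref{stable}) once $\alpha\in(0,1)$ is
fixed small enough. Hardy's inequality also bounds the source term by
$\|\cD(\zeta\psi)\|\,\|\zeta f\|$, and $\|\zeta\cD\psi\|$ by $\|\cD(\zeta\psi)\|$. Hence
\begin{equation}\label{weighted}
\|\zeta\,\cD G\cD^*f\|\lesssim\|\zeta f\| .
\end{equation}
Set $\delta=\alpha/8$. For $f$ supported near the origin, in every configuration,
\begin{equation}\label{local}
\|GD^*f\|^2\lesssim\mu^{-1+2\delta}\|f\|^2,\qquad\|Gf\|^2\lesssim\mu^{-1}\|f\|^2 .
\end{equation}
For the first bound use Hardy's inequality where $|x|\le\mu^{-1/4}$, and
Eq.~(\ref{weighted}) with $l=1$ elsewhere. The second follows from
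$\|\cD Gf\|^2\lesssim\langle f,Gf\rangle\lesssim\|f\|\,\|DGf\|$.

Next we bound the moments. A prime denotes a quantity after $\xi_x$ is redrawn, and
$\Delta_xX=X-X'$; the index is omitted for $x=0$. Subtracting the two equations for $u$ gives
\begin{equation}\label{Du}
\Delta_xu=G(D^*d-\mu\,\Delta_xM\,u'),\qquad d=\Delta_xp-\Delta_xa\,Du' ,
\end{equation}
where the dipole $d$ is supported near $x$. For any function of independent
variables and $q\ge2$, the Efron--Stein inequality reads \cite{BBLM}
\begin{equation}\label{ES}
\|X-\E X\|_q\lesssim\Big\|\Big(\sum_x|\Delta_xX|^2\Big)^{1/2}\Big\|_q .
\end{equation}
Testing the equation for $u$ against $u$ and against constants gives
$\|\cD u\|\lesssim1$ and $\E\,mU=0$. The latter implies $|\E U|^2\lesssim\Var U$. By
stationarity and Eqs.~(\ref{local})--(\ref{ES}),
\begin{equation}\label{L2}
\|u\|^2\lesssim1+\E\|\Delta u\|^2\lesssim\mu^{-1+2\delta}.
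\end{equation}

Let $q>6/\alpha$ and $Y=1+\|\cD u(0)\|_q$. Let $j=h_0+h\cD u$, where $h_0$ is a local
field and $h$ a finite range operator with local coefficients. Its average over a
cube of side $l$ at the origin is $j_l=\sum_xf_lj$, with $\|f_l\|=l^{-3/2}$. By
Eq.~(\ref{Du}), $|\Delta_xj_l|$ is bounded by the product of
$|f_l|+|\cD G\cD^*h^*f_l|$ and $1+|\cD u'|$, each summed over the cells near $x$.
Multiply the first factor by $\zeta$ and use Eq.~(\ref{weighted}). Divide the second by
$\zeta$ and bound its supremum over $x$ by its $\ell^q$ norm. Since
$\sum_x\zeta^{-q}\lesssim l^3$, Eq.~(\ref{ES}) gives
\begin{equation}\label{avg}
\|j_l-\E j\|_q\lesssim l^{-3/2+3/q}\,Y .
\end{equation}

To bound $Y$, take $L\ge l$, let $U_l(x)$ be the average of $U$ over the cube of side $l$
at $x$, and put
\[
\psi=u-(U_l(0),0),\qquad J^2=\mu|U_l(0)|^2+L^{-5}\sum_{|x|\le3L}|\psi|^2 .
\]
Then $(K+\mu M)\psi=D^*p-\mu MU_l(0)$. Use Eq.~(\ref{IMS}) with the weight
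$\zeta=(1+|x|)^{-\vartheta/2}\zeta_0(x/L)$, where $\vartheta$ is $0$ or $\alpha$, and $\zeta_0$ is a
smooth cutoff equal to one on the unit ball and to zero beyond radius two. The
gradient of the power is absorbed as before, and that of the cutoff contributes
$L^{3-\vartheta}J^2$. The two sources contribute at most
$(L^{3/2}+L^{(3-\vartheta)/2}J)\|\cD(\zeta\psi)\|$. Thus
\begin{equation}\label{cacc}
\|\zeta\cD\psi\|\lesssim L^{3/2}+L^{(3-\vartheta)/2}J .
\end{equation}
With $\vartheta=0$, the root mean square of $Du$ over $|x|\le L/2$ has $L^q$ norm
$\lesssim1+\|J\|_q$. By stationarity the same holds over $|x|\le5L$. In $J$, the parts
$U-U_l$ and $y$ of $\psi$ are bounded by $l$ times this root mean square, while
$\|U_l(x)-U_l(0)\|_q\lesssim L\|\nabla U_l(0)\|_q$. Equation (\ref{avg}) with $j=\cD u$ now gives
\[
\|J\|_q\lesssim(l/L)(1+\|J\|_q)+1+l^{-3/2+3/q}Y .
\]
Fix $l/L$ small enough to absorb $\|J\|_q$. Equation (\ref{cacc}) with $\vartheta=\alpha$
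then yields $Y\lesssim L^{3/2}+L^{3/q-\alpha/2}Y$. The last exponent is negative, so a
large fixed $L$ gives
\begin{equation}\label{moments}
\|\cD u(0)\|_q\lesssim1\qquad\text{for every }q<\infty .
\end{equation}
By Eq.~(\ref{avg}) with large $q$, the power spectrum $\varsigma$ of any field $j-\E j$
gives a mass $\lesssim k^{5/2}$ to the ball of radius $k$. From now on the cutoff of
$\Pi$ is $\kappa=\mu^{1/2-\epsilon}$, with $\epsilon=\delta/5$. Splitting the integral at
$|k'|=2\kappa$, we find
\begin{equation}\label{spec}
\int\frac{\varsigma(dk')}{|k+k'|^2+\mu}\lesssim\frac{\kappa^{5/2}}\mu+1\lesssim1
\qquad(|k|\le\kappa).
\end{equation}

We can now find the far field of a dipole. Let $\Phi(x)e=e+D\varphi_e(x)$ be the
relaxed local deformation, and $\bar G=(\cA(k)+\mu\rho)^{-1}$. Let $\Gamma$ be the
non-random convolution with symbol $b\mapsto ik\otimes\rho\bar G^2b$ for $|k|\le\kappa$,
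which vanishes for larger $k$ and on internal coordinates. We claim that
\begin{equation}\label{twoscale}
\|DGMG-\Phi\Gamma\|_\HS^2\lesssim\mu^{-3/2+2\epsilon}.
\end{equation}
Off the range of $\Pi$ this follows from $1-\Pi\lesssim\kappa^{-2}D^*D$,
Eq.~(\ref{stable}) and $N\lesssim\omega^3$:
\[
\|DGMG(1-\Pi)\|_\HS^2\lesssim\kappa^{-2}\int\frac{\omega^4\,dN}{(\omega^2+\mu)^4}
\lesssim\kappa^{-2}\mu^{-1/2}=\mu^{-3/2+2\epsilon}.
\]
For $|k|\le\kappa$ consider the dressed wave $\psi_b=b+i\varphi_e$, with $e=k\otimes b$. Let
$\|\cdot\|_*$ be the norm dual to $\|\cD_k\cdot\|$; it is at most $\mu^{-1/2}\|\cdot\|$. Then
\begin{equation}\label{residual}
\begin{split}
\|D_k\psi_b-i\Phi e\|&+\mu\|M\psi_b-\rho b\|_*\\
&+\|(K_k+\mu M)\psi_b-(\cA+\mu\rho)b\|_*\lesssim\kappa^2\mu^{-1/2+\delta}|b| .
\end{split}
\end{equation}
To see this, take $|b|=1$. The first term is bounded by Eq.~(\ref{L2}), and the second
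by Eq.~(\ref{L2}) and Eq.~(\ref{spec}) for $m-\rho$. In the third, $K_k\psi_b$ may then be
replaced by $iD_k^*j$, where the stress $j=a\Phi e$ obeys $D^*j=-\mu M\varphi_e$. Write
\[
iD_k^*j=-i\mu M\varphi_e+i(D_k-D)^*(j-\E j)+i(D_k-D)^*\E j .
\]
The first piece is within the stated error by Eq.~(\ref{L2}). The second has dual norm
$O(\kappa^2)$ by Eq.~(\ref{spec}). The third is the constant vector $\cA_\mu b+O(\kappa^3)$,
where $b'\cdot\cA_\mu b=\langle k\otimes b',a\Phi e\rangle$. The matrix $\cA_\mu$ is symmetric
and tends to $\cA$ as $\mu\to0$, and
$\partial_\mu(b\cdot\cA_\mu b)=\langle\varphi_e,M\varphi_e\rangle$. Equation (\ref{L2}) gives
$\cA_\mu-\cA=O(\kappa^2\mu^{2\delta})$, which completes Eq.~(\ref{residual}).

The operator $\cD_kG_k$ is bounded on the dual norm. Equation (\ref{residual}) for the
vector $\bar Gb$ therefore gives $\|MG_kb-\rho\bar Gb\|_*\lesssim\kappa^2\mu^{-5/2+\delta}$. Using
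it again for $\rho\bar G^2b$, we get
\[
\|(DGMG-\Phi\Gamma)_kb\|\lesssim\kappa^2\mu^{-5/2+\delta}.
\]
The integral of the square over $|k|\le\kappa$ is of order
$\kappa^7\mu^{-5+2\delta}=\mu^{-3/2+3\epsilon}$. This proves Eq.~(\ref{twoscale}).

Let $\Gamma^*[t]$ be the field that $\Gamma^*$ produces from a tensor $t$ placed at the origin. Then
\begin{equation}\label{Gamma}
\|\Gamma^*[t]\|^2=\frac1{\rho^2}\sum_s\int_{|k|\le\kappa}\frac{d^3k}{(2\pi)^3}
\frac{|t\cdot(k\otimes b_s)|^2}{(c_s^2k^2+\mu)^4}\lesssim\mu^{-3/2}|t|^2 .
\end{equation}
This field contains only $|k|\le\kappa$. Its value at one cell, and the norm of its change
under a fixed translation, are thus $o(\mu^{-3/4})|t|$.

Equation (\ref{twoscale}) bounds the mean square of the $\ell^2$ norm of a row of
$DGMG-\Phi\Gamma$. By Eq.~(\ref{moments}) and $\|DGMG\|\lesssim\mu^{-3/2}$, this row norm is
$O(\mu^{-3/2})$ in $L^4$. By interpolation it is $o(\mu^{-3/4})$ in some $L^q$ with $q>2$.
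The dipole $d$ of Eq.~(\ref{Du}) has bounded moments of all orders. H\"older's
inequality therefore gives, however $d$ is correlated with the medium,
\begin{equation}\label{far}
\E\|GMGD^*d-\Gamma^*[t_\mu]\|^2=o(\mu^{-3/2}),\qquad t_\mu=\sum_x\Phi(x)^Td(x).
\end{equation}

We are ready to evaluate $I_4$. Subtracting the two equations $(K+\mu M)v=Mu$ and
inserting Eq.~(\ref{Du}) gives
\begin{equation}\label{Dv}
\Delta v=GMGD^*d+(1-\mu GM)G\,\Delta M\,u'-\mu G\,\Delta M\,v'-GD^*\Delta a\,Dv' .
\end{equation}
By Eqs.~(\ref{In}) and (\ref{local}), the last three terms have mean squared norm
$\lesssim\mu^{-1}I_2+\mu^{-1+2\delta}I_3$. The centre of mass part $V$ of $v$ obeys
$\E\,mV=0$, and the internal part has mean square $\lesssim I_3$. Equations (\ref{ES}),
(\ref{Gamma}) and (\ref{far}) then give
\[
I_4\lesssim\mu^{-3/2}+\mu^{-1}I_2+\mu^{-1+2\delta}I_3 .
\]
Suppose that $R\lesssim\omega^n$ with $0\le n\le5$, as is true for $n=0$. Then
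$I_3\lesssim\mu^{n/2-3}$ and $I_2\lesssim\mu^{n/2-2}+\mu^{-1/4}$. Since
$R(\sqrt\mu)\le16\mu^4I_4$, the exponent improves to $\min(5,n+4\delta)$. After finitely
many steps,
\begin{equation}\label{upper}
R\lesssim\omega^5,\qquad I_2\lesssim1,\qquad I_3\lesssim\mu^{-1/2},\qquad I_4\lesssim\mu^{-3/2}.
\end{equation}
The last three terms of Eq.~(\ref{Dv}) are therefore negligible.

For two values of $\mu$, the mean squared difference of the fields $Du$ is at most a constant times
\[
\int\omega^2\big[(\omega^2+\mu_1)^{-1}-(\omega^2+\mu_2)^{-1}\big]^2dR .
\]
By Eq.~(\ref{upper}), $Du$ and $\Phi$ converge in $L^2$ as $\mu\to0$, and by
Eq.~(\ref{moments}) in every $L^q$. Thus $t_\mu$ has an $L^2$ limit $t$, and
\begin{equation}\label{key}
\E\|\Delta v-\Gamma^*[t]\|^2=o(\mu^{-3/2}).
\end{equation}
This remains true, with the same $t$, if $p$ is replaced by local fields $p_\mu$ of
fixed bound and range that tend to $p$ in $L^2$. Indeed the estimates are uniform in
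$p$, and $DGD^*$ is bounded.

By Eq.~(\ref{key}), redrawing the finitely many $\xi$'s that determine $m(0)$ changes
$V(0)$ by $o(\mu^{-3/4})$ in $L^2$. It also makes $V(0)$ independent of $m(0)$. Together with
$\E\,mV=0$, this gives $I_4=\rho\Var V+o(\mu^{-3/2})$.

A centred function of the $\xi$'s has an orthogonal expansion $\sum_SX_S$ over finite
sets of cells, where $X_S$ depends on the variables in $S$ and has zero mean in each.
Group the terms by the last cell of $S$ in lexicographic order. For a stationary field
this gives $\Var V=\E\|\E[\Delta V|\cF]\|^2$, where $\cF$ is generated by the $\xi_x$ with
$x\le0$. Equations (\ref{Gamma}) and (\ref{key}) now yield
\begin{equation}\label{I4}
I_4=\frac1\rho\sum_s\int_{\mathbb R^3}\frac{d^3k}{(2\pi)^3}
\frac{\tilde W(k\otimes b_s)}{(c_s^2k^2+\mu)^4}+o(\mu^{-3/2}),\qquad
\tilde W(e)=\E\big(\E[t\cdot e|\cF]\big)^2 .
\end{equation}
We use Karamata's theorem \cite{BGT} in the following form. If $R$ is non-decreasing,
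$0<n<8$, $c\ge0$, and $I_4$ differs by $o(\mu^{n/2-4})$ from the same transform of
$c\,\omega^n$, then $R=c\,\omega^n+o(\omega^n)$. The integral in Eq.~(\ref{I4}) is the transform
of $A\omega^5$, with $\tilde W$ in place of $W$.

It remains to identify $\tilde W$. In the periodic sample
$L^3\cP(e)=\langle p,e\rangle-\langle Du,ae\rangle$, so that Eq.~(\ref{Du}) gives
\begin{equation}
\Delta\big(L^3\cP(e)\big)=\langle d,\Phi e\rangle-\mu\langle\Delta M\,u',\varphi_e\rangle .
\end{equation}
At fixed $\mu$, the exponential decay of $G$ lets us take $L\to\infty$ here and in the
lexicographic formula for the variance. The first term becomes $t_\mu\cdot e$. The second
vanishes in $L^2$ as $\mu\to0$, because $\sqrt\mu\,u$ and $\sqrt\mu\,\varphi_e$ tend to zero in
$L^4$ by Eqs.~(\ref{L2}) and (\ref{moments}). Hence $W=\tilde W$, which proves
Eq.~(\ref{main2}).

In the same limit the components $X_S$ of $L^3\cP(e)$ converge to a translation
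covariant family, with
\[
t\cdot e=\sum_{S\ni0}(X_S-X_S'),\qquad W(e)=\sum_{\max S=0}\E X_S^2 .
\]
Thus $W(e)=0$ exactly when $t\cdot e=0$. The tensors $\hat k\otimes b_s$ span all
displacement gradients, so $A=0$ exactly when $t=0$, as stated. For example, $A>0$ if $p$
contains an additive part that is independent of everything else and from cell to
cell, with non-degenerate covariance. Conditioning on the rest then gives
$W(e)\gtrsim|e|^2$.

Finally we add the soft oscillators. In the variables $u$ and $\tilde z=z-\gamma\cdot Du$ the
potential energy separates. For any $\epsilon'\in(0,1)$, the kinetic form
$\|\tilde z+\gamma\cdot Du\|^2$ lies between the two forms
$(1\pm\epsilon')\|\tilde z\|^2\pm O(1/\epsilon')\langle u,Ku\rangle$. By the min-max principle,
$N(\omega)$ lies between the counts of the uncoupled system at the frequencies
$\omega[1\pm O(\epsilon'+\omega^2/\epsilon')]$. This proves the first part of Eq.~(\ref{main3}).

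For the second part, let $(u,z)$ be the stationary response of the full system, with
pinning $\mu$, to the force given by the gradient of its polarizability. With
$\theta=\nu^2/(\nu^2+\mu)$ and $p_\mu=p-(1-\theta)r\gamma$, the equations are
\[
z=\frac{r+\nu^2\gamma\cdot Du}{\nu^2+\mu},\qquad
(K+\mu M+\mu D^*\theta\gamma\gamma^TD)u=D^*p_\mu .
\]
Now $I_4=\langle v,Mv\rangle+\|\partial_\mu z\|^2$, where $v=-\partial_\mu u$. Differentiation gives
\begin{align*}
(K+\mu M+\mu D^*\theta\gamma\gamma^TD)v&=Mu+D^*f,\qquad
f=\frac{\theta r\gamma}{\nu^2+\mu}+\theta^2\gamma\gamma^TDu,\\
-\partial_\mu z&=\frac r{(\nu^2+\mu)^2}+\frac{\theta\gamma\cdot Du}{\nu^2+\mu}+\theta\gamma\cdot Dv .
\end{align*}
Put $u_0=GD^*p_\mu$ and $Z=\E(\nu^2+\mu)^{-2}\gtrsim1$. The added stiffness is non-negative and
$O(\mu)$. Energy estimates and Eq.~(\ref{upper}) give in turn $\|\cD u\|\lesssim1$,
$\|\cD(u-u_0)\|\lesssim\mu$, $\|u\|\lesssim1$, $\|f\|^2\lesssim Z$ and
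\[
\|Dv\|^2\lesssim\mu^{-1}+Z,\qquad\|v-GMu_0\|^2\lesssim Z/\mu .
\]
The Schwarz inequality and Eq.~(\ref{moments}) for $u_0$ also give
$\|Du/(\nu^2+\mu)\|^2\lesssim Z/\mu$. Since $Z\lesssim\mu^{-1/4}+\mu^{\beta/2-2}$,
\[
I_4=\langle GMu_0,MGMu_0\rangle+\E\frac{r^2}{(\nu^2+\mu)^4}
+o(\mu^{-3/2}+\mu^{\beta/2-4}).
\]
The first term is given by Eq.~(\ref{I4}), because $p_\mu\to p$ boundedly. The second is the
transform of $\E[r^2;\nu\le\omega]\sim r_0^2B\omega^\beta$. Karamata's theorem with
$n=\min(5,\beta)$ completes the proof of Eq.~(\ref{main3}).

These results fix the relation between $C(0)$ and the character of the modes. The
network with oscillators is a solid with unchanged sound velocities, so
Eqs.~(\ref{main1}) and (\ref{main3}) give
\begin{equation}
C(0)=r_0^2\,\sigma^2(0),\qquad
\sigma^2(0)=\begin{cases}1,&\beta<3,\\ B/(A_D+B),&\beta=3,\\ 0,&\beta>3.\end{cases}
\end{equation}
For $3<\beta<5$ the coupling vanishes as $\omega^{\beta-3}$, and for $\beta>5$ it obeys
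Eq.~(\ref{C}). A quartic density of soft modes is the borderline case $\beta=5$. Sound
waves and soft modes then contribute at the same order, and
$C/\omega^2\to5(A+r_0^2B)/3A_D$.

Fontana {\it et al.} were thus right to link a finite $C(0)$ to a finite noise. By
Eq.~(\ref{main1}), however, either one requires the harmonic density of states to exceed
the Debye value by a finite factor down to zero frequency. If the excess in silica
falls faster than $\omega^2$, the fitted intercept cannot be the harmonic limit, in
agreement with the downturn reported in Refs.~\cite{Su,SuSo}. Our results are
asymptotic and do not locate that downturn. They assume short range harmonic forces
and leave out relaxational scattering. Equations (\ref{main2}) and (\ref{main3}) also
require a polarizability of finite range, and the latter uses a specific model of soft
modes. Equation (\ref{main1}) needs neither assumption.

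The local motion does stay irregular at long wavelengths. According to
Eq.~(\ref{twoscale}), neighbouring atoms follow the random deformation $\Phi(x)e$
instead of the uniform deformation $e$ of the wave. The irregular part is a fixed
fraction of the strain, and the strain itself vanishes with the frequency. In a stable
network this irregularity enters the coefficient of $\omega^2$ through $W$, and carries no
weight in the eigenvectors as $\omega\to0$.

\end{document}
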